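\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\renewcommand{\Re}{\mathop\mathrm{Re}\nolimits}
\newcommand{\Tr}{\mathop\mathrm{Tr}\nolimits}

\begin{document}

\title{Jacobi matrices associated with delay equations\\
and dominance of real characteristic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The characteristic function $P(s)+Q(s)e^{-\tau s}$ of a linear
differential equation with one delay, where $\deg P=n\geq m\geq\deg Q$, has
at most $n+m+1$ real roots. It is proved that if this number is attained
then every other root has real part at most $s_{+}-(n-m)/\tau$, where $s_{+}$
is the largest real root. This establishes, for all orders and all positions
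of the real roots, the property known in control theory as
coexistent-real-roots-induced dominancy. The constant $n-m$ is shown to be
optimal. The proof rests on a compact Jacobi matrix whose nonzero eigenvalues
are the reciprocals of the shifted nonreal roots. When the real roots
coalesce, it reduces to the Jacobi matrix of the regular Coulomb wave
function. For equations with several delays, the degrees are determined for
which a real root of maximal multiplicity is dominant whatever the delays are.
\end{abstract}

\vskip0.5\baselineskip\noindent\emph{2020 Mathematics Subject
Classification}: 34K20, 30C15, 47B36, 33C15

\section{Introduction}

In \cite{BMN}, Boussaada, Mazanti and Niculescu proved that the stability of
the delay differential equation
\begin{equation}
  f^{(n)}(t)+\sum_{k=0}^{n-1}\alpha_{k}f^{(k)}(t)
  +\sum_{k=0}^{m}\beta_{k}f^{(k)}(t-\tau)=0
  \label{eq:DDE}
\end{equation}
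is decided by a single real characteristic root whenever this root has the
highest possible multiplicity (the case $m=n-1$ had been treated in
\cite{MBN}). Here $0\leq m\leq n$, $\tau>0$, and the coefficients are real.
The characteristic roots are the zeros of
\begin{equation}
  \Delta(s)=P(s)+Q(s)e^{-\tau s},\qquad
  P(s)=s^{n}+\sum_{k=0}^{n-1}\alpha_{k}s^{k},\quad
  Q(s)=\sum_{k=0}^{m}\beta_{k}s^{k}.
  \label{eq:Delta}
\end{equation}
At most $n+m+1$ of them are real, counting multiplicities, and that many real
roots can be prescribed at will by a choice of the coefficients. A real root
is called \emph{dominant} if no root has a greater real part. If the
prescribed roots all coincide, $\Delta$ is a Kummer function up to an
elementary factor. Dominance is then a statement about the zeros of that
function, which had also been located by Wynn \cite{Wynn} and by Saff and
Varga \cite{SaffVarga}.

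A multiple root is sensitive to perturbations, and so in the design of
controllers one often prefers to prescribe distinct roots. This raises the
question whether the largest of $n+m+1$ \emph{arbitrary} real roots is still
dominant. The property is known as coexistent-real-roots-induced dominancy.
It was verified for some equations of low order in \cite{Amrane}, for $m=0$
and any $n$ in \cite{BBN}, for $n=m=1$ in \cite{Tamekue}, and for equidistant
roots of second-order equations in \cite{Schmoderer}. The case $m=0$ depends
on the monotonicity of an integral kernel, and the case of a multiple root on
Kummer's function. Neither tool is available in general and, to our
knowledge, the question has remained open for arbitrary $n$ and $m$.

We answer it affirmatively and with an explicit margin. If $\Delta$ has
$n+m+1$ real roots and $s_{+}$ is the largest of them, then every other root
satisfies
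\begin{equation}
  \Re s\leq s_{+}-\frac{n-m}{\tau}\,,
  \label{eq:main}
\end{equation}
regardless of how the real roots are distributed
(Proposition~\ref{prop:main}). For a multiple root this is the bound of
\cite{SaffVarga}.

The method comes from the theory of Coulomb wave functions. Ikebe
\cite{Ikebe} observed that the reciprocals of the zeros of the regular
Coulomb wave function are eigenvalues of a compact Jacobi matrix.
\v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} built on this a
systematic theory, in which the eigenvectors are formed by contiguous
functions and the extreme zero is located by means of a spectral zeta
function. We construct a matrix of the same kind for every choice of the real
roots. Its entries are no longer explicit, but they satisfy inequalities
which follow from Rolle's theorem, and these suffice for (\ref{eq:main}). The
matrix further yields a dominance criterion when only $n+m$ real roots are
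given, and its zeta function shows that the constant $n-m$ cannot be
increased. The last section deals with a root of maximal multiplicity for
equations with several delays.

\section{Preliminaries and auxiliary identities}

\subsection{Quasi-polynomials with prescribed real roots}

Roots and collections of points are always counted with multiplicities. We
shall repeatedly use the following classical bound \cite[Part~V,
Problem~75]{PolyaSzego}. A nonzero function $\sum_{j}P_{j}(s)e^{c_{j}s}$,
with distinct real $c_{j}$ and real polynomials $P_{j}$ of degrees less than
$n_{j}$, has at most $\sum_{j}n_{j}-1$ real roots.

For integers $p,q\geq-1$, a quasi-polynomial \emph{of type} $(p,q)$ is a
function $P(s)+Q(s)e^{-s}$ with real polynomials of degrees at most $p$ and
$q$, respectively. Degree $-1$ means the zero polynomial. Thus
\begin{equation}
  \text{a nonzero quasi-polynomial of type $(p,q)$ has at most $p+q+1$ real
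  roots.}
  \label{eq:PS}
\end{equation}
For a finite collection $S$ of real numbers, put
$\omega_{S}(s)=\prod_{u\in S}(s-u)$. Integral representations like the one in
the next lemma are standard, cf.\ \cite{BBN,MBN}.

\begin{lemma}\label{lem:basic}
  Let $p,q\geq0$ and let $S$ consist of $p+q+1$ real numbers. The
  quasi-polynomials of type $(p,q)$ vanishing on $S$ are the multiples of a
  unique one of the form
  \begin{equation}
    \Delta_{p,q}(S;s)=(s^{p}+\dots)
    +(-1)^{p+1}\kappa_{p,q}(S)\,(s^{q}+\dots)\,e^{-s},
    \label{eq:normal}
  \end{equation}
  and $\kappa_{p,q}(S)>0$. Moreover,
  \begin{equation}
    \Psi_{p,q}(S;s):=\frac{\Delta_{p,q}(S;s)}{\omega_{S}(s)}
    =\int_{0}^{1}e^{-st}\varphi(t)\,\mathrm{d}t
    \label{eq:Psi}
  \end{equation}
  with $\varphi>0$ on $(0,1)$. In particular, $\Psi_{p,q}(S;s)$ is positive
  for real $s$, and $|\Psi_{p,q}(S;s)|\leq e^{|s|}\Psi_{p,q}(S;0)$ for all
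  complex $s$.
\end{lemma}

\begin{proof}
  There are $p+q+1$ linear conditions on $p+q+2$ coefficients, and so a
  nonzero solution $P+Qe^{-s}$ exists. By (\ref{eq:PS}), any such solution
  has $\deg P=p$ and $\deg Q=q$. Hence it is unique up to a factor and we may
  take $P$ monic. Integrating over a circle which encloses $S$, put
  \[
  \varphi(t)=\frac{1}{2\pi i}\oint\frac{P(z)e^{zt}}{\omega_{S}(z)}\,\mathrm{d}z.
  \]
  The function $(P(z)e^{z}+Q(z))/\omega_{S}(z)$ is entire. Therefore, for $s$
  outside the circle,
  \[
  \int_{0}^{1}e^{-st}\varphi(t)\,\mathrm{d}t
  =\frac{1}{2\pi i}\oint\frac{P(z)+Q(z)e^{-s}}{\omega_{S}(z)(s-z)}\,\mathrm{d}z
  =\frac{P(s)+Q(s)e^{-s}}{\omega_{S}(s)}\,,
  \]
  and the identity extends to all $s$ by analyticity. Similarly,
  \[
  \varphi^{(l)}(0)=\frac{1}{2\pi i}\oint\frac{z^{l}P(z)}{\omega_{S}(z)}\,\mathrm{d}z,
  \qquad
  \varphi^{(l)}(1)=-\frac{1}{2\pi i}\oint\frac{z^{l}Q(z)}{\omega_{S}(z)}\,\mathrm{d}z.
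  \]
  Expanding at infinity we see that $\varphi$ has a root of order $q$ at $0$,
  with $\varphi^{(q)}(0)=1$, and a root of order $p$ at $1$, with
  $-\varphi^{(p)}(1)$ equal to the leading coefficient of $Q$. Since
  $\varphi$ is an exponential polynomial with the exponents $S$, it has at
  most $p+q$ real roots. Thus $\varphi>0$ on $(0,1)$, and
  $\kappa_{p,q}(S)=(-1)^{p}\varphi^{(p)}(1)>0$.
\end{proof}

If all points of $S$ equal $0$, then $\varphi$ is a polynomial of degree
$p+q$, and consequently
\begin{equation}
  \varphi(t)=\frac{t^{q}(1-t)^{p}}{q!}\,,\qquad
  \kappa_{p,q}(S)=\frac{p!}{q!}\,.
  \label{eq:confluent}
\end{equation}
Note also that a translation of $S$ by $u$ multiplies $\kappa_{p,q}(S)$ by
$e^{u}$.

\subsection{Contiguous relations}\label{subsec:contig}

Fix $n\geq m\geq0$ and a collection $S\subset(-\infty,0]$ of $n+m+1$ points.
For $p,q\geq0$ with $p+q\geq n+m$, let $S_{p+q}$ be $S$ together with
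$p+q-n-m$ additional copies of $0$. We write $\Delta_{p,q}$, $\Psi_{p,q}$ and
$\kappa_{p,q}$ for the objects of Lemma~\ref{lem:basic} belonging to
$S_{p+q}$. They satisfy the following analogues of the Frobenius identities
for the Pad\'e table:
\begin{align}
  \kappa_{p,q+1}\big(\Psi_{p,q}-s\Psi_{p+1,q+1}\big)
  &=(\kappa_{p,q}+\kappa_{p+1,q+1})\,\Psi_{p,q+1},
  \label{eq:F1}\\
  \kappa_{p+1,q+1}\Psi_{p,q}+\kappa_{p,q}\,s\Psi_{p+1,q+1}
  &=(\kappa_{p,q}+\kappa_{p+1,q+1})\,\Psi_{p+1,q}.
  \label{eq:F2}
\end{align}
To verify either of them, multiply the difference of its two sides by
$\omega_{S_{p+q+1}}$. The result is a linear combination of $s\Delta_{p,q}$,
$\Delta_{p+1,q+1}$, $\Delta_{p,q+1}$ and $\Delta_{p+1,q}$. By
(\ref{eq:normal}), the terms $s^{p+1}$ and $s^{q+1}e^{-s}$ cancel. What
remains is of type $(p,q)$ and has $p+q+2$ real roots, and so it is zero by
(\ref{eq:PS}).

\section{Inequalities for the leading coefficient}

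Since the numbers $\kappa_{p,q}$ are not known in a closed form, we compare
them with one another. Rolle's theorem has been applied to the same
quasi-polynomials in the study of rational interpolants of the exponential
function \cite{BSW}. Here it is combined with a monotonicity property.

\begin{lemma}\label{lem:monotone}
  The number $\kappa_{p,q}(S)$ is a strictly increasing function of each
  point of the collection $S\subset\mathbb{R}$.
\end{lemma}

\begin{proof}
  Let $S=T\cup\{u\}$ and $S'=T\cup\{u'\}$ with $u<u'$. The difference
  $R(s)=\Delta_{p,q}(S;s)-\Delta_{p,q}(S';s)$ is of type $(p-1,q)$ and
  vanishes at the $p+q$ points of $T$. The function
  \[
  \frac{R(s)}{\omega_{T}(s)}=(s-u)\Psi_{p,q}(S;s)-(s-u')\Psi_{p,q}(S';s)
  \]
  is positive at $s=u'$. In particular, $R\neq0$. By (\ref{eq:PS}),
  $R/\omega_{T}$ has no real root, and $R$ is not of type $(p-1,q-1)$. Hence
  $R/\omega_{T}$ is positive on $\mathbb{R}$ and
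  $\kappa_{p,q}(S)\neq\kappa_{p,q}(S')$. It remains to notice that
  \[
  \frac{R(s)}{\omega_{T}(s)}\sim
  \big(\kappa_{p,q}(S')-\kappa_{p,q}(S)\big)\,|s|^{-p}e^{-s}
  \quad\text{as }s\to-\infty.\qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:Rolle}
  In the notation of Subsection~\ref{subsec:contig},
  \begin{equation}
    \kappa_{p+1,q}\geq(p+1)\,\kappa_{p,q},\qquad
    (q+1)\,\kappa_{p,q+1}\geq\kappa_{p,q}.
    \label{eq:Rolle}
  \end{equation}
  Both inequalities are strict if $S$ contains a negative point.
\end{proposition}

\begin{proof}
  Put $N=p+q+1$ and let $u_{1}\leq\dots\leq u_{N}\leq u_{N+1}=0$ be the
  points of $S_{p+q+1}$. The first $N$ of them form $S_{p+q}$. The functions
  \[
  \frac{1}{p+1}\,\Delta_{p+1,q}'(s)\qquad\text{and}\qquad
  e^{-s}\big(e^{s}\Delta_{p,q+1}(s)\big)'
  \]
  are of type $(p,q)$ and their polynomial parts are monic of degree $p$.
  The coefficients of $s^{q}e^{-s}$ have the absolute values
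  $\kappa_{p+1,q}/(p+1)$ and $(q+1)\kappa_{p,q+1}$, respectively. By Rolle's
  theorem, each of the two functions has $N$ real roots
  $u_{l}'\in[u_{l},u_{l+1}]$, and $u_{l}'>u_{l}$ whenever $u_{l}<u_{l+1}$. So
  each has the form $\Delta_{p,q}(S';\cdot)$, where $S'$ arises from
  $S_{p+q}$ by moving points to the right. The claim follows from
  Lemma~\ref{lem:monotone}.
\end{proof}

\section{A Jacobi matrix associated with the quasi-polynomial}

\subsection{Construction of the matrix and its eigenvalues}
\label{subsec:matrix}

We keep the setting of Subsection~\ref{subsec:contig}. For
$k\in\mathbb{Z}_{+}=\{0,1,2,\dots\}$ and $(p,q)=(n+k,m+k)$ put
\[
X_{k}=\Psi_{p,q},\qquad V_{k}=\Psi_{p,q+1},\qquad
x_{k}=\frac{\kappa_{p+1,q+1}}{\kappa_{p,q+1}}\,,\qquad
y_{k}=\frac{\kappa_{p,q}}{\kappa_{p,q+1}}\,.
\]
Our aim is to locate the zeros of $X_{0}$. By Proposition~\ref{prop:Rolle},
\begin{equation}
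  x_{k}\geq n+k+1,\qquad 0<y_{k}\leq m+k+1.
  \label{eq:xy}
\end{equation}
Further, let
\[
h_{k}=x_{k}+y_{k+1},\qquad a_{k}=\frac{x_{k}}{x_{k}+y_{k}}\,,\qquad
b_{k}=\frac{y_{k}}{x_{k}+y_{k}}\,,
\]
and $\delta_{k}=a_{k}-b_{k}$, $\varepsilon_{k}=2\sqrt{a_{k}b_{k}}$. Then
\begin{equation}
  h_{k}>n+k+1,\qquad0\leq\delta_{k}<1,\qquad
  \delta_{k}^{2}+\varepsilon_{k}^{2}=1.
  \label{eq:bounds}
\end{equation}

Equation (\ref{eq:F1}), and equation (\ref{eq:F2}) with $q+1$ in place of
$q$, now read
\begin{equation}
  X_{k}-sX_{k+1}=(x_{k}+y_{k})V_{k},\qquad
  x_{k}V_{k}+y_{k+1}\,sV_{k+1}=h_{k}X_{k+1}.
  \label{eq:stair}
\end{equation}
Eliminating $V_{k}$ and $V_{k+1}$ we obtain the three-term recurrence
\begin{equation}
  a_{k}X_{k}=\big(h_{k}+(a_{k}-b_{k+1})s\big)X_{k+1}+b_{k+1}s^{2}X_{k+2},
  \label{eq:recur}
\end{equation}
where $2(a_{k}-b_{k+1})=\delta_{k}+\delta_{k+1}$. For $s\neq0$ define
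\[
v_{k}=\left(\prod_{l=0}^{k}\sqrt{\frac{b_{l}}{a_{l}}}\right)s^{k}X_{k+1}(s),
\qquad k\geq-1,
\]
so that $v_{-1}=X_{0}(s)/s$. In these terms (\ref{eq:recur}) becomes
\begin{equation}
  (\delta_{k}+\delta_{k+1})v_{k}+\varepsilon_{k+1}v_{k+1}
  -\varepsilon_{k}v_{k-1}=-\frac{2h_{k}}{s}\,v_{k},\qquad k\in\mathbb{Z}_{+}.
  \label{eq:v}
\end{equation}
This suggests introducing the matrix
\begin{equation}
  J=\begin{pmatrix}\lambda_{0} & -w_{0}\\
    w_{0} & \lambda_{1} & -w_{1}\\
    & w_{1} & \lambda_{2} & \ddots\\
    &  & \ddots & \ddots
  \end{pmatrix}\!,\qquad
  \lambda_{k}=-\frac{\delta_{k}+\delta_{k+1}}{2h_{k}}\,,\quad
  w_{k}=\frac{\varepsilon_{k+1}}{2\sqrt{h_{k}h_{k+1}}}\,.
  \label{eq:J}
\end{equation}
By (\ref{eq:bounds}), $J$ is a Hilbert--Schmidt operator on
$\ell^{2}(\mathbb{Z}_{+})$. Conjugation by the diagonal unitary matrix with
the entries $(-i)^{k}$ turns it into the complex symmetric Jacobi matrix with
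the off-diagonal entries $iw_{k}$.

\begin{proposition}\label{prop:eigen}
  The nonzero eigenvalues of $J$ are exactly the reciprocals of the zeros of
  $X_{0}$. If $X_{0}(s)=0$ then $v_{0}\neq0$, and
  $\{\sqrt{h_{k}}\,v_{k}\}_{k=0}^{\infty}$ is an eigenvector with the
  eigenvalue $1/s$.
\end{proposition}

\begin{proof}
  Setting $s=0$ in (\ref{eq:recur}) gives $X_{k+1}(0)=a_{k}X_{k}(0)/h_{k}$.
  From Lemma~\ref{lem:basic} and (\ref{eq:bounds}) we get, for any $s\neq0$,
  \begin{equation}
    \sqrt{h_{k}}\,|v_{k}|\leq e^{|s|}X_{0}(0)\,\frac{|s|^{k}}{k!}\,,
    \qquad k\in\mathbb{Z}_{+}.
    \label{eq:decay}
  \end{equation}

  Suppose $X_{0}(s)=0$. Then $s$ is not real, $v_{-1}=0$, and (\ref{eq:v}) is
  the eigenvalue equation for the square summable vector
  $\{\sqrt{h_{k}}\,v_{k}\}$. We have to show that $X_{1}(s)\neq0$. Write
  $\Delta_{n,m}=P+Qe^{-s}$ and $\Delta_{n+1,m+1}=\tilde{P}+\tilde{Q}e^{-s}$.
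  The polynomial
  \[
  P\tilde{Q}-\tilde{P}Q=e^{s}\big(P\Delta_{n+1,m+1}-\tilde{P}\Delta_{n,m}\big)
  \]
  has degree $n+m+1$, with the leading coefficient
  $(-1)^{n}(\kappa_{n,m}+\kappa_{n+1,m+1})$, and it vanishes on $S$. Hence it
  has no nonreal root, and so $X_{0}$ and $X_{1}$ have no common zero.

  Conversely, let $\{\sqrt{h_{k}}\,v_{k}'\}$ be an eigenvector with an
  eigenvalue $1/s$, and put $v_{-1}'=0$. Then $v'$ solves (\ref{eq:v}) and
  $v_{0}'\neq0$. The quantities
  $W_{k}=\varepsilon_{k}(v_{k-1}v_{k}'-v_{k}v_{k-1}')$ satisfy
  $W_{k+1}=-W_{k}$ and tend to zero. Therefore
  $0=W_{0}=\varepsilon_{0}v_{-1}v_{0}'$, which means $X_{0}(s)=0$.
\end{proof}

\subsection{A multiple root and Coulomb wave functions}\label{subsec:Coulomb}

The simplest example is obtained when all points of $S$ equal $0$. Put
$d=n-m$, $L=(n+m)/2$ and $\ell=L+k+1$. By (\ref{eq:confluent}), equality
holds in both bounds $x_{k}\geq n+k+1$ and $y_{k}\leq m+k+1$. Thus
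$h_{k}=2\ell+1$, $\delta_{k}=d/(2\ell)$, and
\begin{equation}
  \lambda_{k}=-\frac{d}{4\ell(\ell+1)}\,,\qquad
  w_{k}=\frac{\sqrt{(\ell+1)^{2}-d^{2}/4}}
  {2(\ell+1)\sqrt{(2\ell+1)(2\ell+3)}}\,.
  \label{eq:Coulomb}
\end{equation}
Hence $J$ is unitarily equivalent to $(i/2)J_{L}$, where $J_{L}$ is the
Coulomb matrix of \cite{Ikebe,SS} taken at the imaginary value $\eta=-id/2$
of its parameter. Correspondingly,
\[
\frac{X_{0}(s)}{X_{0}(0)}={}_{1}F_{1}(m+1;n+m+2;-s)
=e^{-s/2}\,\phi_{L}\!\left(\eta,\frac{is}{2}\right)\!,
\]
where $\phi_{L}(\eta,\rho)=e^{-i\rho}\,{}_{1}F_{1}(L+1-i\eta;2L+2;2i\rho)$ is
the entire factor of the regular Coulomb wave function. For this function,
Wynn \cite{Wynn} determined the sign of the real parts of the zeros from a
continued fraction. The inequalities (\ref{eq:xy}) say that, for any other
$S$, the coefficients deviate from their Coulomb values in the favorable
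direction.

\section{Dominance of the largest real root}

\subsection{The spectral gap}

We are now ready for the main result, stated for an arbitrary delay.

\begin{proposition}\label{prop:main}
  Let $0\leq m\leq n$ and $\tau>0$. Suppose the function (\ref{eq:Delta}) has
  $n+m+1$ real roots, counting multiplicities, and denote by $s_{-}$ and
  $s_{+}$ the smallest and the largest of them. Then every other root $s$ has
  the following properties.
  \begin{enumerate}
  \item[(i)] If $n>m$, then $\Re s<s_{+}-(n-m)/\tau$.
  \item[(ii)] If $n=m$ and $s_{-}<s_{+}$, then $s_{-}<\Re s<s_{+}$.
  \item[(iii)] If $n=m$ and $s_{-}=s_{+}$, then $\Re s=s_{+}$.
  \end{enumerate}
  In all cases, $|s-s_{+}|>(n+1)/\tau$.
\end{proposition}

The proof of (i) uses one more consequence of (\ref{eq:xy}).

\begin{lemma}\label{lem:chain}
  If $d=n-m>0$, then $\delta_{k}>0$ and
  \[
  \frac{1}{\delta_{k}}+\frac{1}{\delta_{k+1}}\leq\frac{2h_{k}}{d}\,,
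  \qquad k\in\mathbb{Z}_{+}.
  \]
\end{lemma}

\begin{proof}
  By (\ref{eq:xy}), $x_{k}-y_{k}\geq d$. Hence $\delta_{k}>0$ and
  \[
  \frac{d}{\delta_{k}}=d+\frac{2d\,y_{k}}{x_{k}-y_{k}}\leq d+2y_{k}.
  \]
  It follows that
  $d/\delta_{k}+d/\delta_{k+1}\leq2(d+y_{k}+y_{k+1})\leq2(x_{k}+y_{k+1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  The function $\tau^{n}\Delta(s_{+}+s/\tau)$ is again of the form
  (\ref{eq:Delta}), with the delay $1$. So we may assume $\tau=1$ and
  $s_{+}=0$. Then $\Delta=\Delta_{n,m}$, where $S\subset(-\infty,0]$ is the
  collection of the real roots, and the other roots are the zeros of $X_{0}$.

  Let $X_{0}(s)=0$. By Proposition~\ref{prop:eigen}, $v_{-1}=0$ and
  $v_{0}\neq0$. All the series below converge by (\ref{eq:decay}). Put
  \[
  E=\sum_{k=0}^{\infty}h_{k}|v_{k}|^{2},\qquad
  D=\sum_{k=0}^{\infty}(\delta_{k}+\delta_{k+1})|v_{k}|^{2}.
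  \]
  Multiply (\ref{eq:v}) by $\overline{v_{k}}$, sum over $k$ and take the real
  part. The terms containing $\varepsilon_{k}$ drop out, and we get
  \begin{equation}
    D=-\frac{2E\,\Re s}{|s|^{2}}\,.
    \label{eq:energy}
  \end{equation}

  Suppose $n=m$. If $s_{-}=0$, all $\delta_{k}$ vanish by
  Subsection~\ref{subsec:Coulomb}, and (iii) follows. If $s_{-}<0$, the
  inequalities (\ref{eq:Rolle}) are strict. Then $\delta_{0}>0$, whence $D>0$
  and $\Re s<0$. The lower bound in (ii) is obtained by applying the upper
  bound to a suitable multiple of $e^{-s}\Delta(-s)$.

  For the remaining claims we split the left-hand side of (\ref{eq:v}) into
  plane rotations, in the manner of the factorization of CMV matrices
  \cite{CMV}. Put
  \[
  \xi_{k}=\delta_{k}v_{k}-\varepsilon_{k}v_{k-1},\qquad
  \zeta_{k}=\delta_{k+1}v_{k}+\varepsilon_{k+1}v_{k+1}.
  \]
  Since $\delta_{k}^{2}+\varepsilon_{k}^{2}=1$, we have
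  \begin{equation}
    |\xi_{0}|<|v_{0}|,\qquad
    |\zeta_{k-1}|^{2}+|\xi_{k}|^{2}=|v_{k-1}|^{2}+|v_{k}|^{2}
    \quad\text{for }k\geq1.
    \label{eq:rotation}
  \end{equation}
  Equation (\ref{eq:v}) says that $\xi_{k}+\zeta_{k}=-2h_{k}v_{k}/s$, and so
  \begin{equation}
    \frac{4E}{|s|^{2}}=\sum_{k=0}^{\infty}\frac{|\xi_{k}+\zeta_{k}|^{2}}{h_{k}}\,.
    \label{eq:norm}
  \end{equation}

  Let $d=n-m>0$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:chain},
  \[
  \frac{|\xi_{k}+\zeta_{k}|^{2}}{h_{k}}
  \leq\frac{2}{d}\big(\delta_{k}|\xi_{k}|^{2}+\delta_{k+1}|\zeta_{k}|^{2}\big).
  \]
  Summing over $k$ and using (\ref{eq:rotation}) and (\ref{eq:energy}), we
  arrive at
  \[
  \frac{4E}{|s|^{2}}
  <\frac{2}{d}\left(\delta_{0}|v_{0}|^{2}
    +\sum_{k=1}^{\infty}\delta_{k}\big(|v_{k-1}|^{2}+|v_{k}|^{2}\big)\right)
  =\frac{2D}{d}=-\frac{4E\,\Re s}{d\,|s|^{2}}\,.
  \]
  Thus $\Re s<-d$, which is (i).

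  Finally, for any $n\geq m$, relations (\ref{eq:norm}), (\ref{eq:rotation})
  and $h_{k}>n+1$ give
  \[
  \frac{4E}{|s|^{2}}
  \leq\frac{2}{n+1}\sum_{k=0}^{\infty}\big(|\xi_{k}|^{2}+|\zeta_{k}|^{2}\big)
  \leq\frac{4}{n+1}\sum_{k=0}^{\infty}|v_{k}|^{2}<\frac{4E}{(n+1)^{2}}\,.
  \]
  Hence $|s|>n+1$.
\end{proof}

Equation (\ref{eq:DDE}) is exponentially stable if and only if the supremum
of the real parts of its characteristic roots is negative \cite{HaleLunel}.
We thus have the following corollary.

\begin{corollary}
  Suppose $n\geq1$ and equation (\ref{eq:DDE}) has $n+m+1$ real
  characteristic roots. Then it is exponentially stable if and only if
  $s_{+}<0$. If $n>m$ and $s_{+}-s_{-}\leq(n-m)/\tau$, then all the real
  roots lie strictly to the right of all the nonreal ones.
\end{corollary}

\begin{remark}
  The rational function $-Q/P$ interpolates $e^{\tau s}$ at the real roots.
  Proposition~\ref{prop:main} therefore extends the zero-free half-plane of
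  \cite{SaffVarga} from the Pad\'e remainder to rational interpolation at
  arbitrary real nodes.
\end{remark}

\subsection{Equations with $n+m$ prescribed real roots}

If one root fewer is prescribed, a free parameter remains, and $\beta_{m}$
may serve as this parameter. The case of a root of multiplicity $n+m$ has
been studied in \cite{BMNM}. In our setting the parameter affects only the
first diagonal entry of the matrix. We again normalize $\tau=1$ and place the
largest prescribed root at the origin.

\begin{proposition}\label{prop:oneless}
  Let $1\leq m\leq n$ and $\tau=1$. Suppose the function (\ref{eq:Delta})
  vanishes on a collection $T\subset(-\infty,0]$ of $n+m$ points which
  contains $0$. Put
  \[
  \kappa^{-}=\kappa_{n,m}(T\cup\{0\}),\qquad
  \kappa^{+}=\kappa_{n+1,m+1}(T\cup\{0,0,0\}).
  \]
  If $-\kappa^{-}\leq(-1)^{n}\beta_{m}\leq\kappa^{+}$, then the root $0$ is
  dominant. If $(-1)^{n}\beta_{m}<-\kappa^{-}$, then $\Delta$ has a positive
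  root.
\end{proposition}

\begin{proof}
  Let $S$ be $T$ with one copy of $0$ removed, and carry out the construction
  of Subsection~\ref{subsec:matrix} with $(n-1,m-1)$ in place of $(n,m)$.
  Then $\kappa_{n,m}=\kappa^{-}$ and $\kappa_{n+1,m+1}=\kappa^{+}$. The
  difference $\Delta-\Delta_{n,m}$ is of type $(n-1,m)$ and vanishes on $T$.
  By Lemma~\ref{lem:basic},
  \[
  \tilde{X}_{0}:=\frac{\Delta}{\omega_{T}}=sX_{1}+\gamma V_{0},\qquad
  \gamma=\frac{(-1)^{n}\beta_{m}+\kappa^{-}}{\kappa_{n-1,m}}\,.
  \]
  If $\gamma<0$, then $\tilde{X}_{0}$ is negative at $0$ and positive for
  large $s>0$, and so it has a positive root. If $\gamma=0$,
  Proposition~\ref{prop:main} applies.

  Let $\gamma>0$. The first equation in (\ref{eq:stair}), for $k=0$, holds
  with $\tilde{X}_{0}$ and $\gamma$ in place of $X_{0}$ and $x_{0}+y_{0}$.
  Hence so does (\ref{eq:recur}), with $a_{0}$ replaced by
  $\tilde{a}_{0}=x_{0}/\gamma$. We have
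  \[
  \tilde{a}_{0}=\frac{\kappa^{-}}{\kappa^{-}+(-1)^{n}\beta_{m}}\,,\qquad
  b_{1}=\frac{\kappa^{-}}{\kappa^{-}+\kappa^{+}}\,,
  \]
  and so $\tilde{a}_{0}\geq b_{1}$ if $(-1)^{n}\beta_{m}\leq\kappa^{+}$.
  Suppose $\tilde{X}_{0}(s)=0$ and $\Re s>0$. Then (\ref{eq:v}) holds with
  $v_{-1}$ replaced by $0$ and with $\delta_{0}+\delta_{1}$ replaced by
  $2(\tilde{a}_{0}-b_{1})\geq0$. Moreover, $v_{0}\neq0$ since
  $X_{1}(s)\neq0$ by Proposition~\ref{prop:main}. The identity
  (\ref{eq:energy}), with the same replacement, gives $\Re s\leq0$, a
  contradiction.
\end{proof}

\begin{remark}
  By (\ref{eq:confluent}), a root of multiplicity $n+m$ at the origin is
  dominant if
  \[
  -\frac{n!}{m!}\leq(-1)^{n}\beta_{m}\leq\frac{(n+1)!}{(m+1)!}\,.
  \]
  For a general $T\subset[-\sigma,0]$, Lemma~\ref{lem:monotone} shows that
  the condition $|\beta_{m}|\leq e^{-\sigma}n!/m!$ is sufficient.
\end{remark}

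\subsection{The spectral zeta function and optimality of the gap}

Following \cite{SS}, we use the traces of powers of $J$ to detect the root
nearest to the origin.

\begin{proposition}
  Fix an integer $d\geq1$, and let $n=m+d$ and $\tau=1$. Suppose $0$ is a root
  of (\ref{eq:Delta}) of multiplicity $n+m+1$, and let $\sigma_{m}$ be a
  nonzero root of the smallest modulus. Then $\Re\sigma_{m}\to-d$ as
  $m\to\infty$. Hence, for a given value of $n-m$, the constant in
  (\ref{eq:main}) cannot be increased.
\end{proposition}

\begin{proof}
  The entries of $J$ are given by (\ref{eq:Coulomb}). In particular,
  $\lambda_{k}=O(\ell^{-2})$ and $w_{k}=(1+O(\ell^{-1}))/(4\ell)$, uniformly
  for $\ell\geq L+1$. Fix $j\geq2$. A diagonal entry of $J^{2j}$ is a sum over
  closed walks of length $2j$. For $k\geq j$ there are $\binom{2j}{j}$ walks
  which never stay in place, and each contributes
  $(-1)^{j}(4\ell)^{-2j}(1+O(\ell^{-1}))$. The other walks contribute
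  $O(\ell^{-2j-1})$, and the entries with $k<j$ are $O(L^{-2j})$. Therefore,
  as $L\to\infty$,
  \[
  |\Tr J^{2j}|\sim\binom{2j}{j}\frac{4^{-2j}}{(2j-1)\,L^{2j-1}}\,,\qquad
  \|J\|_{2}^{2}\sim\frac{1}{8L}\,,
  \]
  where $\|J\|_{2}$ is the Hilbert--Schmidt norm.

  By Proposition~\ref{prop:eigen}, the spectral radius of $J$ equals
  $1/|\sigma_{m}|$. Lidskii's theorem and Weyl's inequality
  \cite[Chaps.~1 and 3]{Simon} yield
  $|\Tr J^{2j}|\leq|\sigma_{m}|^{2-2j}\|J\|_{2}^{2}$. Consequently,
  \[
  \limsup_{m\to\infty}\left(\frac{|\sigma_{m}|}{L}\right)^{\!2j-2}
  \leq\frac{(2j-1)\,4^{2j}}{8\binom{2j}{j}}\,.
  \]
  Letting $j\to\infty$ we get $\limsup|\sigma_{m}|/L\leq2$.

  The Hermitian part of $J$ is diagonal, with entries not less than
  $-d/(4L^{2})$. Hence $\Re(1/\sigma_{m})\geq-d/(4L^{2})$, that is,
  $\Re\sigma_{m}\geq-d\,|\sigma_{m}|^{2}/(4L^{2})$. Thus
  $\liminf\Re\sigma_{m}\geq-d$. On the other hand, $\Re\sigma_{m}<-d$ by
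  Proposition~\ref{prop:main}.
\end{proof}

\section{A multiple root of an equation with several delays}

Let $r\geq2$, let $0=\tau_{0}<\tau_{1}<\dots<\tau_{r}$, and consider a nonzero
function
\begin{equation}
  \Delta(s)=\sum_{j=0}^{r}P_{j}(s)e^{-\tau_{j}s}
  \label{eq:multi}
\end{equation}
with real polynomials of degrees less than given positive integers $n_{j}$.
Put $M=n_{1}+\dots+n_{r}$ and $K=n_{0}+M$. A real root has multiplicity at
most $K-1$. For $r=2$, $n_{0}=2$ and $n_{1}=n_{2}=1$, a root of this
multiplicity was shown to be dominant in \cite{Fueyo}.

The contiguous functions no longer obey a three-term recurrence. They do
satisfy a first-order differential system, and (\ref{eq:energy}) can be
replaced by an integral identity in the spirit of Hille's Green transform
\cite{Hille}.

\begin{proposition}\label{prop:multi}
  Suppose (\ref{eq:multi}) has a real root $s_{+}$ of multiplicity $K-1$. If
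  $n_{0}\geq M$, then every other root satisfies $\Re s<s_{+}$, whatever the
  delays are. If $n_{0}<M$ and $\tau_{1},\dots,\tau_{r}$ are sufficiently
  close to $1$, then there is a root with $\Re s>s_{+}$.
\end{proposition}

\begin{proof}
  We may assume $s_{+}=0$. Let $g(t)=g(t;s)$ be the convolution, on
  $t\geq0$, of the functions $t^{n_{j}-1}e^{-s\tau_{j}t}/(n_{j}-1)!$,
  $0\leq j\leq r$. It is entire in $s$, and its Laplace transform in $t$ is
  $\prod_{j}(z+s\tau_{j})^{-n_{j}}$. Inverting the transform by residues one
  finds that $s^{K-1}g(1;s)$ is of the form (\ref{eq:multi}). A function of
  this form with a root of multiplicity $K-1$ at the origin is unique up to a
  factor, and $g(1;0)\neq0$. So the other roots of $\Delta$ are the zeros of
  $g(1;\cdot)$.

  Let $g_{j}$ be the convolution of $g$ with $e^{-s\tau_{j}t}$. Then
  $g_{j}=O(t^{K})$ as $t\to0$, and
  \begin{equation}
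    g_{j}'=-s\tau_{j}g_{j}+g,\qquad tg=\sum_{j=0}^{r}n_{j}g_{j}.
    \label{eq:system}
  \end{equation}
  The second equation follows by differentiating the Laplace transform of
  $g$. Put
  \[
  u=\frac{1}{M}\sum_{j=1}^{r}n_{j}g_{j},\qquad
  A=\sum_{j=1}^{r}n_{j}|g_{j}-u|^{2},\qquad
  B=M|g_{0}|^{2}-\sum_{j=1}^{r}n_{j}|g_{j}|^{2}.
  \]
  Then $A+B=M(|g_{0}|^{2}-|u|^{2})$ and
  $2tg=K(g_{0}+u)+(n_{0}-M)(g_{0}-u)$. By (\ref{eq:system}),
  \[
  B'=2\Re s\sum_{j=1}^{r}n_{j}\tau_{j}|g_{j}|^{2}
  +2M\Re\big(\overline{g}\,(g_{0}-u)\big).
  \]
  Substituting for $g$ we obtain
  \[
  t^{K}\big(t^{-K}B\big)'=2\Re s\sum_{j=1}^{r}n_{j}\tau_{j}|g_{j}|^{2}
  +\frac{K}{t}\,A+\frac{M(n_{0}-M)}{t}\,|g_{0}-u|^{2}.
  \]

  Suppose $n_{0}\geq M$, $\Re s\geq0$ and $s\neq0$. All three terms on the
  right are nonnegative. The function $A$ does not vanish identically on
  $(0,1)$, since $g_{1}\equiv g_{2}$ and (\ref{eq:system}) would imply
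  $g\equiv0$. As $t^{-K}B\to0$ for $t\to0$, it follows that $B(1)>0$, and so
  $|g_{0}(1)|>|u(1)|$. Therefore $g(1)=n_{0}g_{0}(1)+Mu(1)\neq0$. This proves
  the first assertion.

  Now suppose $n_{0}<M$. As $\tau_{1},\dots,\tau_{r}\to1$, the function
  $g(1;s)$ converges, locally uniformly in $s$, to a positive multiple of
  \[
  \int_{0}^{1}(1-t)^{n_{0}-1}t^{M-1}e^{-st}\,\mathrm{d}t
  =(n_{0}-1)!\;e^{-s}\,\Psi_{M-1,n_{0}-1}(S;-s),
  \]
  where all points of $S$ equal $0$. The limit is of exponential type and is
  not a multiple of an exponential, and so it has zeros by Hadamard's
  theorem. By Proposition~\ref{prop:main} they lie in the half-plane
  $\Re s>M-n_{0}$. The second assertion follows from Hurwitz's theorem.
\end{proof}

\begin{remark}
  For a first-order retarded equation one has $n_{0}=2$ and $M=r$. The result
  of \cite{Fueyo} therefore does not extend to three arbitrary delays. We do
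  not know whether the first assertion of Proposition~\ref{prop:multi}
  remains true for $K-1$ distinct real roots, as it does for one delay.
\end{remark}

\end{document}
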